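\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{\bf Multi-order exact solutions of a generalized shallow water wave equation to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Keywords: {\it Cnoidal waves; Lam\'e equation; Weierstrass functions; Painlev\'e test; Meromorphic solutions.}

\begin{abstract}
Multi-order exact solutions of the equation $u_{xxxt}+\alpha u_xu_{xt}+\beta u_tu_{xx}-u_{xt}-u_{xx}=0$ are known to second order, within the travelling wave ansatz. We treat all orders and drop the ansatz. The terms of the series may be any meromorphic functions of $x$ and $t$, of any growth, whose poles lie on those of the unperturbed cnoidal wave. If $\alpha\ne\beta$ and $\alpha\ne2\beta$, every such series is a family of travelling waves up to a change of time. At first order there are exactly four further modes, and none of them survives to all orders. If $\alpha=\beta$ or $\alpha=2\beta$, every finite superposition of exponential modes extends to all orders in closed form.

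\medskip
\noindent PACS number(s): 02.30.Jr, 02.30.Ik, 05.45.-a
\end{abstract}

\section{Introduction}

One of the many ways of producing exact solutions of a nonlinear evolution equation is to perturb an elliptic travelling wave and to solve the resulting Lam\'e equations order by order \cite{liu,xiao}. Bagchi, Das and Ganguly \cite{bdg} handled the various Jacobi functions together through an auxiliary function $f(\xi)$ satisfying
\begin{equation}\label{f}
(df/d\xi)^2=(1+a_1f^2)(a_2f^2+a_3).
\end{equation}
They found the terms of orders $0$, $1$ and $2$ for the generalized shallow water wave (GSWW) equation
\begin{equation}\label{gsww}
u_{xxxt}+\alpha u_xu_{xt}+\beta u_tu_{xx}-u_{xt}-u_{xx}=0
\end{equation}
and for five other equations. All these terms depend on $\xi=\gamma(x-ct)$ alone, and we shall see that they are Taylor coefficients of a phase shift. In this paper we decide when (\ref{gsww}) has multi-order solutions that leave the family of travelling waves. This happens exactly when $\alpha=\beta$ or $\alpha=2\beta$.

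These are the Hirota--Satsuma \cite{hs} and AKNS \cite{akns} cases, and Clarkson and Mansfield \cite{cm} showed that only they pass the Painlev\'e test of \cite{wtc}. That test and its perturbative versions \cite{cfp,mc} concern the general solution. Failure does not exclude special single-valued perturbations, and indeed the conditions at a pole of (\ref{gsww}) always leave a free function of time. Our task is to compare the conditions at different poles. Eremenko's method \cite{ere} classifies meromorphic solutions of travelling wave reductions, so it starts from the ansatz that we remove. Morales-Ruiz, Ramis and Zurro \cite{mrz} recently gave a Galois-theoretic account of the closed-form first-order perturbations of the KdV cnoidal wave. We borrow the use of differential Galois groups from \cite{mr}, and the idea of a slow modulation limit from Whitham \cite{whi}.

It is convenient to replace $f$ by a Weierstrass function. If $a_1a_2a_3(a_2-a_1a_3)\neq0$ and $f$ is not constant, (\ref{f}) gives
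\begin{equation}\label{fwp}
a_1a_2f^2+\tfrac13(a_2+a_1a_3)=\wp(\xi+\xi_0).
\end{equation}
One arbitrary lattice $\Lambda$, with invariants $g_2,g_3$, therefore covers every choice of $f$ in \cite{bdg}. For $\omega\in\Lambda$ put $\eta=\zeta(s+\omega)-\zeta(s)$. A basis of $\Lambda$ satisfies Legendre's relation $\omega_1\eta_2-\omega_2\eta_1=\pm2\pi i$. With $\tau=\omega_2/\omega_1$, the Eisenstein series $E_2(\tau)$ and $E_4(\tau)$ are non-zero constant multiples of $\omega_1\eta_1$ and $\omega_1^4g_2$. We shall use three known facts.
\begin{itemize}
\item[(F1)] A non-zero entire function that is multiplied by a constant under each translation in $\Lambda$ has no zeros. (Its logarithmic derivative is elliptic, so the residues in a cell sum to zero.)
\item[(F2)] (Schwartz \cite{sch}.) A non-zero translation-invariant space of entire functions of $y$, closed under locally uniform convergence, contains an exponential $e^{\mu y}$.
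\item[(F3)] (Mahler \cite{mah}.) The functions $\tau,E_2(\tau),E_4(\tau),E_6(\tau)$ are algebraically independent over $\C$.
\end{itemize}

\section{A generalized shallow water wave equation}

As in \cite{bdg}, let $\alpha\beta(\alpha+\beta)\ne0$ and $c\neq0$. Put
\[
a=\frac{\alpha}{\alpha+\beta},\qquad b=1-a,\qquad y=ct,\qquad
u=\frac x\alpha+\frac t\beta+\frac{12}{\alpha+\beta}\,W .
\]
The cases $\alpha=\beta$ and $\alpha=2\beta$ are $b=\frac12$ and $b=\frac13$. Equation (\ref{gsww}) becomes
\begin{equation}\label{Wxy}
W_{xxxy}+12aW_xW_{xy}+12bW_yW_{xx}=0 .
\end{equation}
Let $s=x-y$. A prime denotes $\partial_s$, and a dot denotes $\partial_y$ at fixed $s$. Then
\begin{equation}\label{W}
W''''+12W'W''=\dot W'''+12aW'\dot W'+12bW''\dot W .
\end{equation}
For all values of the constants $g_2,g_3,h,h_0$ this has the travelling wave solution
\begin{equation}\label{U}
U=\zeta(s;g_2,g_3)+hs+hy/b+h_0 .
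\end{equation}
Fix one such wave $W_0$, with lattice $\Lambda$, and put $\theta=ah/b$ and $z=\wp+\theta$.

Call a function \emph{admissible} if it is meromorphic on $\C^2$ and holomorphic off the lines $s\in\Lambda$. A \emph{multi-order solution} is a formal series
\[
W=W_0+\eps W_1+\eps^2W_2+\cdots
\]
with admissible terms that satisfies (\ref{W}). Its terms obey
\begin{align}
\eps^1:\quad&\A W_1=\LL\dot W_1,\label{first}\\
\eps^n:\quad&\A W_n-\LL\dot W_n=12\sum_{\substack{i+j=n\\ i,j\ge1}}
\bigl(aW_i'\dot W_j'+bW_i''\dot W_j-W_i'W_j''\bigr),\label{nth}
\end{align}
where
\[
\A\phi=\phi''''-12(\wp\phi')',\qquad \LL\phi=\phi'''+12a(h-\wp)\phi'-12b\wp'\phi .
\]
Note that $\A z=\LL z=0$.

Equation (\ref{Wxy}) is invariant under every reparametrization of time \cite{cm}. By a \emph{time change} we mean the substitution $W(x,y)\mapsto W(x,\psi(y))$, expanded in $\eps$, where $\psi=y+\sum_{n\ge1}\eps^n\psi_n(y)$ and the $\psi_n$ are entire. Time changes form a group acting on multi-order solutions. The choice $\psi=y+\eps^nd(y)$ adds $d(y)z$ to $W_n$ and leaves the lower terms alone. We call $W$ \emph{trivial} if it is a time change of (\ref{U}) with $g_2,g_3,h,h_0\in\C[[\eps]]$.

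\begin{theorem}
Let the lattice $\Lambda$ and the constant $h$ be arbitrary.
\begin{itemize}
\item[(i)] If $\alpha\ne\beta$ and $\alpha\ne2\beta$, every multi-order solution is trivial.
\item[(ii)] In the same case, the admissible solutions of (\ref{first}) form a space of dimension $8$ modulo the functions $d(y)z$. Those that extend to all orders form a subspace of dimension $4$. For $\mu\neq0$, the only solutions $e^{\mu y}\phi(s)$ with $\phi$ Liouvillian are the multiples of $e^{\mu y}z$.
\item[(iii)] If $\alpha=\beta$ or $\alpha=2\beta$, then for each $\mu\in\C$ the four-dimensional space of solutions $e^{\mu y}\phi(s)$ of (\ref{first}) consists of admissible functions. Any finite sum of such solutions is the term $W_1$ of a multi-order solution in which every $W_n$ is a finite sum of terms
\begin{equation}\label{closed}
y^me^{\nu y}s^j\zeta(s)^k\chi(s),
\end{equation}
with $\chi$ elliptic of the second kind. In particular, non-trivial multi-order solutions exist.
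\end{itemize}
\end{theorem}

Here \emph{Liouvillian} means built from elliptic functions of $\Lambda$ by algebraic operations, integrals and exponentials; such functions may be multivalued. A meromorphic function is \emph{elliptic of the second kind} if each lattice translation multiplies it by a constant. We assume $b\ne\frac12,\frac13$ in Sections \ref{s1} and \ref{s2}.

\subsection{Zeroth-order exact solution and its poles}

By (\ref{fwp}), the zeroth-order solution of \cite{bdg} is (\ref{U}) with $h=-\frac1{12}(\frac1c+\frac\beta\alpha)$, after a shift of $x$ and a rescaling of the lattice. Its corrections $u_1=\frac12c_2f^2$ and $u_2$ in \cite{bdg} equal $\delta\,du_0/d\xi+\mathrm{const}$ and $\frac12\delta^2d^2u_0/d\xi^2$, where $\delta=-c_2(\alpha+\beta)/(24\gamma a_1a_2)$. Up to an additive constant they begin the trivial series $u_0(\xi+\delta\eps)$.

We now describe an arbitrary multi-order solution near one pole. The recursion below is that of the Painlev\'e test in \cite{cm}, simplified by a time change.

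\begin{lemma}\label{pole}
Let $W$ be a multi-order solution, or one modulo $\eps^N$. Let $\omega\in\Lambda$ and $r=s-\omega$. After a time change,
\[
W=\frac1r+\sum_{n\ge0}v_n(y)r^n ,
\]
where the $v_n$ are power series in $\eps$ with entire coefficients. They satisfy
\begin{gather}
v_1=b\dot v_0,\qquad 2v_2=(3b-1)\dot v_1,\qquad 4v_4=-5(2b-1)\dot v_3-2av_1\dot v_1,\label{rec}\\
(2b-1)\dot v_2=0,\qquad 2v_2^2=(3b-1)\dot v_4+av_1\dot v_2+v_2\dot v_1 .\label{compat}
\end{gather}
Each $v_n$ with $n\ge1$ is a universal polynomial in $v_1,v_3,v_5$ and their derivatives. If $b=\frac12$ or $b=\frac13$, then (\ref{compat}) follows from (\ref{rec}). Otherwise it is equivalent to
\begin{equation}\label{poly}
\dddot v_0=0,\qquad 5\ddot v_3+2\dot v_1^2=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $p(n)=n(n+2)(n-3)(n-5)$, so that $\A r^n=p(n)r^{n-4}+\cdots$. Suppose $W_1,\dots,W_{n-1}$ are holomorphic at $r=0$. Then so is the right side of (\ref{nth}). If $W_n$ begins with $d(y)r^m$ and $m<0$, the most singular term on the left is $p(m)d(y)r^{m-4}$. Hence $m=-2$. A time change subtracts $d(y)z$, and the same argument shows that the remainder is holomorphic. This gives the expansion by induction.

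Write $w=\sum v_nr^n$ and $q(n)=n(n-1)(n-2)-12an+24b$. The coefficient of $r^{n-4}$ in (\ref{W}) is
\begin{equation}\label{general}
p(n)v_n=q(n-1)\dot v_{n-1}+12\bigl[aw'\dot w'+bw''\dot w-w'w''\bigr]_{n-4},
\end{equation}
where the bracket denotes a Taylor coefficient. The numbers $q(0),\dots,q(4)$ are $24b$, $12(3b-1)$, $24(2b-1)$, $30(2b-1)$ and $24(3b-1)$. The cases $n=1,2,4$ give (\ref{rec}), and $n=3,5$ give (\ref{compat}). For $n\ge6$, (\ref{general}) determines $v_n$. The function $v_0$ enters only through $\dot v_0=v_1/b$.

If $b=\frac13$, then $v_2=0$ and (\ref{compat}) holds. If $b=\frac12$, then $v_2=\dot v_1/4$ and $v_4=-v_1\dot v_1/4$, and both sides of the second condition equal $\dot v_1^2/8$. For other $b$ the first condition says $\ddot v_1=0$, and the second becomes $2\dot v_4=(3b-2)\dot v_1^2$. Differentiating the last equation in (\ref{rec}) turns this into $(2b-1)(5\ddot v_3+2\dot v_1^2)=0$.
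\end{proof}

For the wave (\ref{U}) at $\omega=0$ we have $v_1=h$, $v_3=-g_2/60$ and $v_5=-g_3/140$.

\subsection{First-order exact solutions}\label{s1}

Let $\phi$ be an admissible solution of (\ref{first}). Lemma \ref{pole}, applied to $W_0+\eps\phi$ modulo $\eps^2$, gives at each $\omega$
\[
\phi=d(y)z+\sum_{n\ge0}c_n(y)r^n ,
\]
where
\begin{gather}
c_1=b\dot c_0,\qquad 2c_2=(3b-1)\dot c_1,\qquad 4c_4=-5(2b-1)\dot c_3-2ah\dot c_1,\label{linrec}\\
(2b-1)\dot c_2=0,\qquad (3b-1)\dot c_4+ah\dot c_2=0 .\label{lincompat}
\end{gather}
The conditions (\ref{lincompat}) amount to $\dddot c_0=\ddot c_3=0$, and $d,c_0,c_3,c_5$ determine $\phi$.

For time dependence $e^{\mu y}$, equation (\ref{first}) becomes
\begin{equation}\label{ode}
\A\phi=\mu\LL\phi .
\end{equation}
Each lattice point is a regular singular point with exponents $-2,0,3,5$. Let $Z(s,\mu)=s^5+\cdots$ be the Frobenius solution of exponent $5$ at $s=0$.

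\begin{lemma}\label{noZ}
There is no $\mu\in\C$ for which $Z(\cdot,\mu)$ is single-valued on $\C\setminus\Lambda$ and has the form $d_\omega z+O((s-\omega)^5)$ at every $\omega\in\Lambda$.
\end{lemma}

\begin{proof}
Otherwise $Z(s+\omega)=d_\omega z(s)+m_\omega Z(s)$ with constants $m_\omega$. Then $zZ'-z'Z=7s^2+\cdots$ is entire and is multiplied by $m_\omega$ under translation by $\omega$. This contradicts (F1).
\end{proof}

The next lemma passes from exponentials to arbitrary time dependence.

\begin{lemma}\label{synth}
An admissible solution $\phi$ of (\ref{first}) that has the form $d_\omega(y)z+O((s-\omega)^5)$ at every $\omega\in\Lambda$ equals $d_0(y)z$.
\end{lemma}

\begin{proof}
We first bound $Z$. For the vector $\Psi=(Z,sZ',s^2Z'',s^3Z''')$, equation (\ref{ode}) reads $s\Psi'=(A(s)+\mu sB(s))\Psi$. The matrices $A=\sum A_ks^k$ and $B=\sum B_ks^k$ are holomorphic near $0$, and $A_0$ has eigenvalues $-2,0,3,5$. Hence the coefficients of $\Psi=\sum\Psi_ns^{n+5}$ satisfy
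\[
n\|\Psi_n\|\le C\sum_{k=1}^n\bigl(\|A_k\|+|\mu|\,\|B_{k-1}\|\bigr)\|\Psi_{n-k}\| .
\]
The recursion with equality is that of a scalar first-order equation. Solving it gives $|Z(s,\mu)|\le C'e^{C'|\mu|}$ on a fixed disc about $s=0$. Gronwall's inequality gives a bound of the same kind on each compact subset of the universal cover of $\C\setminus\Lambda$.

Thus $Z=\sum Z_k(s)\mu^k$ with $|Z_k|\le M^{k+1}/k!$ locally uniformly. For every entire $v$ the series
\[
Z(s,\partial_y)v=\sum_kZ_k(s)v^{(k)}(y)
\]
converges by Cauchy's estimates, depends continuously on $v$, and solves (\ref{first}). Near $s=0$ it is $v(y)s^5+O(s^6)$.

Let $\mathcal V$ be the space of entire $v$ for which $Z(s,\partial_y)v$ is single-valued and has the form in the statement at every $\omega$. The conditions are equalities between branches and linear relations between Laurent coefficients. So $\mathcal V$ is closed and translation invariant. Since $Z(s,\partial_y)e^{\mu y}=Z(s,\mu)e^{\mu y}$, Lemma \ref{noZ} shows that $\mathcal V$ contains no exponential. By (F2), $\mathcal V=0$.

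Finally, $\phi-d_0z=Z(s,\partial_y)c_5$, because both sides have the same data $d,c_0,c_3,c_5$ at $s=0$. Hence $c_5\in\mathcal V$, and so $\phi=d_0z$.
\end{proof}

The function $\partial\zeta/\partial g_3=-Z(s,0)/140$ will play a special role. Differentiating $\zeta(s+\omega)=\zeta(s)+\eta$ with respect to $g_3$ gives
\begin{equation}\label{shift}
\frac{\partial\zeta}{\partial g_3}(s+\omega)=\frac{\partial\zeta}{\partial g_3}(s)+\frac{\partial\omega}{\partial g_3}\,z+\frac{\partial(\eta-\theta\omega)}{\partial g_3}.
\end{equation}
By Lemma \ref{noZ} with $\mu=0$,
\begin{equation}\label{nonzero}
\partial(\eta-\theta\omega)/\partial g_3\neq0\quad\text{for some }\omega\in\Lambda .
\end{equation}

\begin{proposition}\label{eight}
Every admissible solution of (\ref{first}) is the sum of some $d(y)z$ and a polynomial of degree at most $2$ in $y$. Modulo the functions $d(y)z$, these solutions form a space of dimension $8$.
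\end{proposition}

\begin{proof}
Subtract $d(y)z$ to make $\phi$ holomorphic at $s=0$. At every $\omega$, the solution $\partial_y^3\phi$ has $c_0=c_3=0$, and so $c_1=c_2=c_4=0$ by (\ref{linrec}). Lemma \ref{synth} gives $\partial_y^3\phi=0$. At $s=0$, then, $c_0$ and $c_5$ have degree at most $2$, and $c_3$ has degree at most $1$. The dimension is at most $3+3+2=8$.

Conversely, let $S$ be the span of $1$, $z$ and $\partial\zeta/\partial g_3$. It is invariant under $\Lambda$ by (\ref{shift}). The possibly multivalued solutions $\phi_0(s)+y\phi_1(s)+y^2\phi_2(s)$ with $\phi_2\in S$ form a space of dimension $4+4+3=11$. At any $\omega$, choose $d,c_0,c_5$ of degree at most $2$ and $c_3$ of degree at most $1$. Then (\ref{lincompat}) holds, and we obtain $11$ independent Laurent series solutions. They converge because the singularity is regular, and their $y^2$ coefficients lie in $S$. So the whole space is meromorphic at every $\omega$, hence admissible. The solutions $d(y)z$ account for three of its dimensions.
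\end{proof}

Modulo $d(y)z$, the first-order terms of trivial solutions are spanned by $1$, $s+y/b$, $\partial\zeta/\partial g_2$ and $\partial\zeta/\partial g_3$. The dimension $4$ in part (ii) will therefore follow from part (i). The last assertion of (ii) is the following.

\begin{proposition}\label{galois}
For $\mu\ne0$, the only Liouvillian solutions of (\ref{ode}) are the multiples of $z$.
\end{proposition}

\begin{proof}
Replace dots by $\mu$ in (\ref{linrec}) and (\ref{lincompat}). A solution of exponent $0$ with $c_0=1$ has $c_2=b(3b-1)\mu^2/2$, which violates the first condition in (\ref{lincompat}). A solution of exponent $3$ with $c_3=1$ has $c_4=-5(2b-1)\mu/4$, which violates the second. They therefore contain the terms $s^3\log s$ and $s^5\log s$ respectively.

So the local monodromy at $0$ acts on the solutions modulo $z$ as one unipotent Jordan block of size $3$. It has only two proper non-zero invariant subspaces. Together with $z$, these have exponents $\{-2,5\}$ and $\{-2,3,5\}$, and their Wronskians vanish at $0$ to orders $2$ and $3$. If either were invariant under the whole monodromy group of the punctured torus, its Wronskian would contradict (F1). The differential Galois group $G$ contains the monodromy group, so it acts irreducibly on the solutions modulo $z$.

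The Liouvillian solutions form a $G$-invariant space containing $z$. If this space is larger than $\C z$, it contains all solutions, and the identity component of $G$ is solvable \cite[Ch.~1]{ps}. The unipotent elements of $G$ then form a normal subgroup. Its fixed space in the quotient is non-zero and $G$-invariant, so it is the whole quotient. This is false for the local monodromy.
\end{proof}

\subsection{Second- and higher-order exact solutions}\label{s2}

We now prove part (i). Let $W$ be a multi-order solution. Apply Lemma \ref{pole} at $\omega=0$; from now on $v_n$ refers to this pole. If $v_1,v_3,v_5$ do not depend on $y$, then $W$ has the same Laurent series as a wave (\ref{U}) and is trivial. We suppose that they do depend on $y$ and derive a contradiction.

\medskip\noindent{\bf Step 1: each $W_n$ is a polynomial in $y$.}
Assume this for the lower orders. The right side of (\ref{nth}) is then a polynomial in $y$. For large $k$, the function $\partial_y^kW_n$ is an admissible solution of (\ref{first}) that is holomorphic at $s=0$. By the proof of Proposition \ref{eight} it is a polynomial, and hence so is $W_n$.

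\medskip\noindent{\bf Step 2: the condition imposed by a second pole.}
Put $V=W-v_0(y)$. For $\omega\in\Lambda$ define, term by term in $\eps$,
\[
\Omega=\Res_{s=\omega}(sV),\qquad H=\tfrac12\Res_{s=\omega}V^2 .
\]
Residues in $x$ commute with time changes. So Lemma \ref{pole} at $\omega$ shows that this pole sits at $x=y+\Omega$, and that the constant term of $W$ there is $v_0+H$. By (\ref{poly}), this constant term is a polynomial of degree at most $2$ in $y+\Omega$. So is $v_0(y+\Omega)$. Their difference is
\begin{equation}\label{K}
K:=H-\frac{v_1}{b}\,\Omega-\frac{\dot v_1}{2b}\,\Omega^2=R_\omega(y+\Omega),
\end{equation}
where $R_\omega$ is a polynomial over $\C[[\eps]]$ with $\deg R_\omega\le2$. Lagrange inversion gives
\begin{equation}\label{R}
R_\omega(y)=K+\sum_{j\ge1}\frac{(-1)^j}{j!}\,\partial_y^{\,j-1}\bigl(\Omega^j\dot K\bigr).
\end{equation}
At each order in $\eps$ the sum is finite, by Step 1 and because $\Omega=\omega+O(\eps)$.

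From here on we let
\[
\theta=av_1/b,\qquad g_2=-60v_3,\qquad g_3=-140v_5 .
\]
These are series in $\eps$ and $y$ that reduce at $\eps=0$ to the constants of $W_0$. Put
\[
T=\zeta(s;g_2,g_3)+v_1s ,
\]
and let $\tilde\omega,\tilde\eta$ be the period and quasi-period of the varied lattice that reduce to $\omega,\eta$. All three are understood as Taylor series about $\eps=0$. By Lemma \ref{pole}, the Laurent coefficients of $V-T$ at $s=0$ are polynomials in $v_1,v_3,v_5$ and their derivatives. Each of their terms contains a derivative, since constant data give $V=T$. The function $T$ contributes $\tilde\omega$ to $\Omega$ and $\tilde\eta+v_1\tilde\omega$ to $H$. The derivative-free part of $R_\omega$ is therefore
\[
F_\omega=\tilde\eta-\theta\tilde\omega .
\]

\medskip\noindent{\bf Step 3: a slow time scale.}
For $\rho>0$, give the monomial $\eps^ny^k$ the \emph{weight} $n-\rho k$. Differentiation in $y$ raises the weight by $\rho$. The coefficient of a monomial in $V$ or $T$ is a meromorphic function of $s$, so weights can be read off from the Laurent series at $s=0$.

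We claim that if all monomials of degree $k=1,2$ in $v_1,v_3,v_5$ have non-negative weight, then all their monomials do. Suppose not, and let $n$ be the lowest order in $\eps$ at which this fails. By (\ref{poly}), $v_1$ and $v_3$ have degree at most $2$, so the failure is in $v_5$. Let $C\eps^ny^k$ be the term of highest degree in $y$ at that order. Then $k\ge3$ and $k>n/\rho$.

At order $\eps^n$, products of lower-order terms have degree at most $n/\rho<k$ in $y$. Linear terms that contain a $y$-derivative also have degree less than $k$. So the coefficient of $\eps^ny^k$ in $V$ is $-140C\,\partial\zeta/\partial g_3$. By (\ref{K}) and (\ref{R}), its coefficient in $R_\omega$ is $-140C\,\partial(\eta-\theta\omega)/\partial g_3$, evaluated at $\eps=0$. By (\ref{nonzero}) this contradicts $\deg R_\omega\le2$, and the claim follows.

If no monomial of degree $1$ or $2$ occurred, the claim would apply for every $\rho$, and $v_1,v_3,v_5$ would not depend on $y$. So such monomials do occur. Let $\rho$ be the least value of $n/k$ among them; it is a positive multiple of $\frac12$. Put
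\[
\kappa=\eps^\rho,\qquad Y=\kappa y .
\]
Now $v_1,v_3,v_5$ have only non-negative weights, and $V-T$ has weight at least $\rho$. Taking the part of weight zero, which we mark by a bar, is a ring homomorphism into power series in $Y$. By the choice of $\rho$, the series $\bar\theta,\bar g_2,\bar g_3$ are not all constant. From (\ref{poly}) and (\ref{R}),
\begin{equation}\label{mod}
\bar\theta_{YY}=0,\qquad (\bar g_2)_{YY}=24\,(b/a)^2\,\bar\theta_Y^2,\qquad
\bar F_\omega=\bar R_\omega\in\C[Y]\quad(\omega\in\Lambda).
\end{equation}

\medskip\noindent{\bf Step 4: the modulation equations.}
In this step $\omega_j,\eta_j,\tau$ refer to the lattice with invariants $\bar g_2(Y),\bar g_3(Y)$, and $F_j=\eta_j-\bar\theta\omega_j$. By (\ref{mod}), $\bar\theta,\bar g_2,F_1,F_2$ are polynomials in $Y$. Legendre's relation reads
\[
\omega_1(F_2-\tau F_1)=\pm2\pi i .
\]
Hence $\omega_1$ and $\eta_1=F_1+\bar\theta\omega_1$ belong to the field $\C(Y,\tau)$. So do $E_2(\tau)$ and $E_4(\tau)$. This field has transcendence degree at most $2$. If $\tau(Y)$ were not constant, $\tau,E_2(\tau),E_4(\tau)$ would be algebraically independent by (F3). Therefore $\tau$ is constant.

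The lattice is thus $\Lambda/\lambda$ for a series $\lambda(Y)$ with $\lambda(0)=1$, and
\[
\bar g_2=\bar g_2(0)\lambda^4,\qquad \bar g_3=\bar g_3(0)\lambda^6,\qquad \bar F_\omega=\lambda\eta-\bar\theta\omega/\lambda .
\]
The pairs $(\omega,\eta)$ span $\C^2$, so $\lambda$ and $\bar\theta/\lambda$ are polynomials. If $\bar g_2(0)\ne0$, then $\lambda^4$ has degree at most $2$. Then $\lambda=1$, and (\ref{mod}) makes $\bar\theta$ constant too, contrary to Step 3. So $\bar g_2=0$. Again $\bar\theta$ is constant, so $\lambda$ is not. Since $\bar\theta/\lambda$ is a polynomial, $\bar\theta=0$. One case remains:
\begin{equation}\label{exc}
\bar v_1=\bar v_3=0,\qquad \lambda\text{ is a non-constant polynomial}.
\end{equation}

\medskip\noindent{\bf Step 5: the remaining case.}
We compute the terms of weight $\rho$, and write $\approx$ for equality up to terms of greater weight. In this step $\zeta,\wp,\A,\LL$ refer to the lattice $\Lambda/\lambda$ and to $h=0$, so that $\wp''=6\wp^2$. We have $\bar T=\zeta$ and $\bar T_Y=(\lambda_Y/\lambda)(\zeta-s\wp)$. In terms of $V$, equation (\ref{W}) is
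\[
V''''+12(V'-v_1)V''=\dot V'''+12aV'\dot V'+12bV''\dot V ,
\]
and $T$ makes the left side vanish. Hence $V\approx T+\kappa D$, where
\[
\A D=(\lambda_Y/\lambda)\,\LL(\zeta-s\wp).
\]
By (\ref{rec}) and (\ref{exc}), $v_2$ and $v_4$ have weight greater than $\rho$. So $D=O(s^6)$, and this condition determines $D$ uniquely. Let
\[
\Phi=s\zeta-\tfrac12s^2\wp-\tfrac12=O(s^6).
\]
Direct differentiation gives $\Phi'''-12\wp\Phi'=-6\wp'-12\wp\zeta$ and
\begin{equation}\label{Phi}
\LL(\zeta-s\wp)=-24b\wp^2-12b\wp'\zeta=b\,\A\Phi .
\end{equation}
Therefore $D=b(\lambda_Y/\lambda)\Phi$.

At the pole $s=\omega/\lambda+r$ we have
\[
\zeta=\frac1r+\lambda\eta+O(r^5),\qquad \Phi=-\frac{\omega^2}{2\lambda^2r^2}+\omega\eta+O(r),
\]
so $\Res(\zeta\Phi)=\omega\eta$. Since $v_1$ has positive weight, (\ref{K}) gives
\[
K\approx F_\omega+b\kappa\,\omega\eta\,\lambda_Y/\lambda .
\]
Also $\bar\Omega=\omega/\lambda$ and $\bar K=\lambda\eta$, so $\Omega\dot K\approx\kappa\,\omega\eta\,\lambda_Y/\lambda$. The terms with $j\ge2$ in (\ref{R}) have weight at least $2\rho$. Hence
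\[
R_\omega\approx F_\omega-a\kappa\,\omega\eta\,\lambda_Y/\lambda .
\]
Now $F_{-\omega}=-F_\omega$ exactly, so
\[
R_\omega+R_{-\omega}\approx-2a\kappa\,\omega\eta\,\lambda_Y/\lambda .
\]
The left side has degree at most $2$ in $y$. We have $a\neq0$, and $\omega\eta\ne0$ for some $\omega$ by Legendre's relation. So $\lambda_Y/\lambda$ is a polynomial, which contradicts (\ref{exc}). This proves part (i), and with it part (ii). \hfill$\square$

\medskip
Identity (\ref{Phi}) also displays one of the four extra modes. When $h=g_2=0$, the function $y(\zeta-s\wp)+b\Phi$ is an admissible solution of (\ref{first}) that does not extend to all orders.

\subsection{The integrable cases}

Let $b=\frac12$ or $b=\frac13$. We prove part (iii). Let $\mathcal H$ be the differential ring of meromorphic functions of $s$, with poles in $\Lambda$, whose lattice translates span a finite-dimensional space. By the classical theory of Picard's equations \cite[Ch.~XV]{ince}, its elements are finite sums of terms $s^j\zeta^k\chi$ with $\chi$ elliptic of the second kind.

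Consider solutions of (\ref{first}) of the form $e^{\nu y}\sum_{m\le M}y^m\phi_m(s)$. The $\phi_m$ solve a triangular system with regular singular points, whose solution space has dimension $4(M+1)$. By Lemma \ref{pole}, the data $d,c_0,c_3,c_5$ are now free at each $\omega$. They supply $4(M+1)$ independent Laurent series solutions. So every such solution is meromorphic, and its coefficients lie in $\mathcal H$ because $\Lambda$ acts on the solution space. This proves the statement about first order.

Suppose that $W_1,\dots,W_{n-1}$ are finite sums of terms $y^me^{\nu y}\phi(s)$ with $\phi\in\mathcal H$. The right side of (\ref{nth}) has the same form. Solving the corresponding triangular systems gives a solution $W_n$ of this form, except that its coefficients might be multivalued.

Fix $\omega$ and apply Lemma \ref{pole} modulo $\eps^n$. The time change and the data $v_0,v_3,v_5$ are exponential polynomials in $y$ at each order. Truncate them after $\eps^{n-1}$. Since (\ref{compat}) holds identically, the truncated data define a formal Laurent series that solves (\ref{W}) to all orders. Undo the time change and take the coefficient of $\eps^n$. This is a formal Laurent solution of (\ref{nth}). It involves finitely many functions $y^me^{\nu y}$, because at most $n$ factors of positive order in $\eps$ enter any of its terms. It converges because the singularity is regular.

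Any branch of $W_n$ differs from this local solution by solutions of (\ref{first}) of the kind just shown to be meromorphic. So $W_n$ is meromorphic at every $\omega$, hence admissible. The translates of its coefficients solve the same triangular systems, with right sides in a fixed finite-dimensional space. They therefore lie in $\mathcal H$, and induction gives (\ref{closed}).

Finally, if $\mu\ne0$ and $\phi\notin\C z$, then $e^{\mu y}\phi$ is not the first-order term of a trivial solution. This completes the proof of the Theorem. \hfill$\square$

\section{Application to other nonlinear evolution equations}

We turn to the five other equations of \cite{bdg}, keeping the notation used there for their coefficients.

\medskip\noindent{\bf (i) KdV, mKdV, Boussinesq and Klein--Gordon equations}

\smallskip
In each case the listed first-order term is $\delta\,du_0/d\xi$ for a constant $\delta$, and the second-order term is $\frac12\delta^2d^2u_0/d\xi^2$. This follows at once from (\ref{f}). For KdV, $\delta=-c_2\alpha/(24\beta\gamma^2a_1a_2)$. For Boussinesq, $\delta=-c_2\beta/(12\alpha\gamma^2a_1a_2)$. In the cubic cases $u_0=A_0f$ with $A_0$ constant, and $\delta=c_2/A_0$. The lists therefore continue with $u_n=(\delta^n/n!)\,d^nu_0/d\xi^n$, and they sum to $u_0(\xi+\delta\eps)$.

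\medskip\noindent{\bf (ii) mBBM equation}

\smallskip
The same elementary remark applies to
\[
u_t+c_0u_x+u^2u_x+\beta u_{xxt}=0,\qquad\beta\ne0 .
\]
Here the argument of Proposition \ref{galois} gives more.

\begin{proposition}
The linearization of the mBBM equation about the elliptic wave $u_0$ of \cite{bdg}, with $c\neq0$, has no solution $e^{\mu t}\phi(x-ct)$ with $\mu\ne0$ and $\phi\ne0$ Liouvillian.
\end{proposition}

\begin{proof}
By (\ref{fwp}), $u_0^2=6\beta c\,\wp(s)+\mathrm{const}$ after a shift of $x$. With $\nu=\mu/c$ and a constant $B$, the linearized equation is
\[
\phi'''-6(\wp\phi)'+B\phi'=\nu\,(\phi''+\phi/\beta).
\]
Its exponents at $s=0$ are $-2,2,3$. The solution of exponent $-2$ begins $s^{-2}+\frac\nu2s^{-1}$, and the coefficient of $s^{-1}$ in the equation then requires $\nu^2/(2\beta)=0$. For the solution $s^2+\cdots$, the constant term requires $2\nu=0$. Both conditions fail, so the local monodromy is one unipotent Jordan block of size $3$.

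Its proper non-zero invariant subspaces have exponents $\{3\}$ and $\{2,3\}$, with Wronskians vanishing to orders $3$ and $4$. By (F1) the Galois group is irreducible. It contains a non-trivial unipotent element, and we conclude as in Proposition \ref{galois}.
\end{proof}

\section{Concluding remarks}

For every non-degenerate choice of the auxiliary function, the GSWW equation has multi-order solutions beyond travelling waves if and only if $\alpha=\beta$ or $\alpha=2\beta$. The negative half needs no assumption on convergence, growth or periodicity, so it also applies to actual families of solutions. Suppose $W(x,y,\eps)$ is a solution that is meromorphic near $\C^2\times\{0\}$, equals $W_0$ at $\eps=0$, and is holomorphic there off the pole lines. In the non-integrable cases $W_{xy}/W_{xx}$ is then independent of $x$ to all orders in $\eps$, hence identically. So $W_x$ moves with a fixed profile, and no such family can carry a second phase.

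We have not proved that the series in part (iii) converge. Nor have we treated the limiting moduli $k=0,1$, or meromorphic solutions that do not arise by perturbing a cnoidal wave.

\begin{thebibliography}{99}
\bibitem{liu} S. K. Liu et al., Lam\'e function and perturbation method to nonlinear evolution equations, Acta Phys. Sin. 52 (2003) 1837.
\bibitem{xiao} Y.-F. Xiao and H.-L. Xue, The new multi-order exact solutions of some nonlinear evolution equations, J. At. Mol. Sci. 3 (2012) 136.
\bibitem{bdg} B. Bagchi, S. Das and A. Ganguly, New multi-order exact solutions for a class of nonlinear evolution equations, arXiv:1111.4644.
\bibitem{hs} R. Hirota and J. Satsuma, J. Phys. Soc. Japan 40 (1976) 611.
\bibitem{akns} M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur, Stud. Appl. Math. 53 (1974) 249.
\bibitem{cm} P. A. Clarkson and E. L. Mansfield, On a shallow water wave equation, Nonlinearity 7 (1994) 975.
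\bibitem{wtc} J. Weiss, M. Tabor and G. Carnevale, J. Math. Phys. 24 (1983) 522.
\bibitem{cfp} R. Conte, A. P. Fordy and A. Pickering, Physica D 69 (1993) 33.
\bibitem{mc} M. Musette and R. Conte, Phys. Lett. A 206 (1995) 340.
\bibitem{ere} A. Eremenko, Meromorphic traveling wave solutions of the Kuramoto--Sivashinsky equation, arXiv:nlin/0504053.
\bibitem{mrz} J. J. Morales-Ruiz, J.-P. Ramis and M.-A. Zurro, From spectral curves to variational equations: geometry and differential Galois theory of KdV cnoidal waves, arXiv:2608.25227.
\bibitem{mr} J. J. Morales-Ruiz and J.-P. Ramis, Galoisian obstructions to integrability of Hamiltonian systems, Methods Appl. Anal. 8 (2001) 33.
\bibitem{whi} G. B. Whitham, Non-linear dispersive waves, Proc. R. Soc. London A 283 (1965) 238.
\bibitem{sch} L. Schwartz, Th\'eorie g\'en\'erale des fonctions moyenne-p\'eriodiques, Ann. of Math. 48 (1947) 857.
\bibitem{mah} K. Mahler, On algebraic differential equations satisfied by automorphic functions, J. Austral. Math. Soc. 10 (1969) 445.
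\bibitem{ps} M. van der Put and M. F. Singer, Galois Theory of Linear Differential Equations, Springer, 2003.
\bibitem{ince} E. L. Ince, Ordinary Differential Equations, Dover, 1956.
\end{thebibliography}

\end{document}
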